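\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introMain}{Theorem~\ref{thm:main}}
\newtheorem*{introReconstruction}{Theorem~\ref{thm:reconstruction}}
\newtheorem*{introRecognition}{Theorem~\ref{thm:recognition}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
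\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\Q}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rat}{\mathrm{rat}}
\DeclareMathOperator{\Der}{Mod}
\DeclareMathOperator{\Ch}{C}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Rational homotopy theory for higher topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
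\begin{abstract}
We classify Postnikov complete $\infty$-topoi with a given underlying $2$-topos up to rational equivalence. The classifying invariant is the tensor category of rational sheaves, regarded as a category internal to the $2$-topos. We prove a reconstruction theorem for this invariant and determine exactly which internal tensor categories occur. No finiteness or nilpotence hypothesis is made, and neither points nor fibre functors are assumed to exist.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Many invariants in geometry are sheaves of $\infty$-categories, the derived category being the basic example. In~\cite{martini}, Martini regards such sheaves as categories internal to an $\infty$-topos and lays the foundations for working with them, up to the Grothendieck construction and Yoneda's lemma. For any invariant of this kind one wants to know two things: whether it determines the geometric object, and which values it takes. These are the reconstruction problem and the recognition problem of Tannaka duality. We solve both when the geometric object is itself an $\infty$-topos and the invariant is its category of sheaves of rational chain complexes.

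The model for such a result is the rational homotopy theory of Quillen~\cite{quillen} and Sullivan~\cite{sullivan}. A homotopy type consists of a fundamental groupoid and a higher part, and rationally the higher part is linear algebra. An $\infty$-topos also has a classical part, namely the $2$-topos of its $1$-truncated objects, which are stacks of groupoids. Its higher part is far more varied than that of a space. It may come from a pro-space, or from the mapping spaces of an arbitrary $\infty$-category, and it need not be locally constant in any sense. We show that it is nevertheless rationally linear, provided that the linear algebra is done internally to the classical part.

\subsection*{Main results}
Fix a $2$-topos, and let $\cB$ be the corresponding $2$-localic $\infty$-topos. A Postnikov complete $\infty$-topos $\cX$ with an algebraic morphism $\cB\to\cX$ \emph{has base $\cB$} if this morphism is an equivalence on $1$-truncated objects. Every Postnikov complete $\infty$-topos has a unique base. We call $\cX$ \emph{rational} if each of its truncated objects is covered by truncated objects whose homotopy sheaves $\pi_n$, $n\geq 2$, are uniquely divisible.

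Sending $A\in\cB_{\leq 1}$ to the $\infty$-category of sheaves of $\Q$-module spectra on $\cX_{/A}$ defines a $\cB$-category $\sD_{\cX}$. It carries a tensor product and a complete t-structure. In degrees $0$ and $1$ it agrees with the $\cB$-category of rational sheaves on $\cB$. We call a $\cB$-category with these properties \emph{Tannakian} (Definition~\ref{def:tannakian}). Our main result is the following classification.

\begin{introMain}
The assignment $\cX\mapsto\sD_{\cX}$ is an equivalence between the $\infty$-category of rational $\infty$-topoi with base $\cB$ and the $\infty$-category of Tannakian $\cB$-categories.
\end{introMain}

The proof has two halves. The first describes all algebraic morphisms out of a rational $\infty$-topos, with no condition on the base or the rationality of the target.

\begin{introReconstruction}
Let $\cX$ be a rational $\infty$-topos with base $\cB$, and let $\cY$ be any Postnikov complete $\infty$-topos under $\cB$. Then the map
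\[
\map_{\cB/}(\cX,\cY)\to\map(\sD_{\cX},\sD_{\cY})
\]
from algebraic morphisms to morphisms of complete tensor $\cB$-categories is an equivalence.
\end{introReconstruction}

The second half constructs an $\infty$-topos from linear data.

\begin{introRecognition}
Every Tannakian $\cB$-category is equivalent to $\sD_{\cX}$ for some rational $\infty$-topos $\cX$ with base $\cB$.
\end{introRecognition}

It follows that every Postnikov complete $\infty$-topos has a \emph{rationalisation}, and that $\sD_{\cX}$ is a complete invariant of it (Corollary~\ref{cor:rationalisation}). For presheaves on an $\infty$-category, rationalisation acts on the mapping spaces (Example~\ref{ex:presheaves}).

Both halves rest on commutative coalgebras. Completeness of the t-structure lets us form the fibre of a cohomology class on a coalgebra, and this operation models principal fibrations. Towers of such fibres form a site, in which every cohomology class of positive degree is killed by a cover. The delicate case is that of classes of degree $2$, whose fibres need not be simply connected. Their fundamental groups have to be absorbed into the base, and this is why we work over a $2$-topos.

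The scope of the results is as follows. They are rational, so they do not see torsion in the higher part. They concern Postnikov complete $\infty$-topoi, so they do not see $\infty$-connected objects. The underlying $2$-topos is part of the data.

\subsection*{Related work}
The description of simply connected rational spaces by coalgebras is due to Quillen~\cite{quillen}; see Heuts~\cite{heuts} for a treatment with $\mathbb E_\infty$-coalgebras. Section~\ref{sec:coalgebras} proves a version for truncated objects of an $\infty$-topos, by the classical method of Postnikov induction and Eilenberg--Moore convergence.

The closest precursors of our classification concern single spaces. G\'omez-Tato, Halperin and Tanr\'e~\cite{ght} model fibrewise rational spaces with finite-dimensional higher homotopy groups by local systems of cochain algebras. Moriya~\cite{moriya} proposed tensor dg-categories of local systems as models, and proved an equivalence when in addition the fundamental group is finite. Related Tannakian approaches, which produce algebraic stacks rather than $\infty$-topoi, are due to To\"en~\cite{toen}, Iwanari~\cite{iwanari} and Lurie~\cite[Chapter~9]{sag}; see also~\cite{theta}.

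On the side of topoi, Hoyois~\cite{hoyois} describes the locally connected $n$-topoi generated by locally constant sheaves, under a higher local connectedness hypothesis, in terms of pro-groupoids. Aoki~\cite{aoki} reconstructs locales from tensor categories of sheaves, and~\cite{krein} treats $1$-topoi with enough points by means of abelian sheaves and fibre functors. These last two results concern the classical part, which we keep fixed. Presentable internal categories and their tensor products were developed by Martini and Wolf~\cite{mw}. We know of no earlier recognition theorem for the higher part of a general $\infty$-topos.

\section{Preliminaries}

\subsection{General conventions and notation}
We follow the terminology of~\cite{htt,ha,martini}, and we enlarge the universe when necessary. The $\infty$-category of spaces is $\cS$. An \emph{algebraic morphism} of $\infty$-topoi is a functor that preserves colimits and finite limits. A \emph{cover} is a jointly effective epimorphic family. We write $\cX_{\leq n}$ for the $n$-truncated objects of $\cX$. An object is \emph{simply connected} if its $1$-truncation is final, and a map is simply connected if it is so as an object of the slice.

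All t-structures are indexed homologically. An object is \emph{$n$-connective} if it lies in degrees $\geq n$, and \emph{bounded} if it lies in a finite range of degrees. For a presheaf of $\infty$-categories $F$ we write $\int F$ for the associated cartesian fibration.

\subsection{$\infty$-topoi}
An $\infty$-topos $\cX$ is \emph{Postnikov complete} if $\cX\simeq\lim_n\cX_{\leq n}$. This property passes to slices. Every $\infty$-topos has a Postnikov completion $\cX\to\cX^\wedge$. It is an equivalence on truncated objects, and it is initial among algebraic morphisms to Postnikov complete $\infty$-topoi~\cite[\S~A.7.2]{sag}. If $\cG$ is a small site with finite limits, algebraic morphisms $\Sh(\cG)\to\cY$ are the same as left exact functors $\cG\to\cY$ that preserve covers~\cite[Proposition~6.2.3.20]{htt}.

A \emph{basis} of $\cX$ is a small full subcategory $\cG$ of truncated objects that is closed under finite limits and whose objects cover every truncated object. We give it the topology of covers in $\cX$. We need the following form of the comparison lemma.

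\begin{lemma}\label{lem:comparison}
If $\cG$ is a basis of $\cX$, then $f^*\colon\Sh(\cG)\to\cX$ is an equivalence on truncated objects. In particular $\Sh(\cG)^\wedge\simeq\cX^\wedge$.
\end{lemma}
\begin{proof}
The right adjoint $f_*$ is the restricted Yoneda embedding. If $(T_i\to T)$ is a cover of truncated objects and $G\to T$ is a map with $G\in\cG$, then each $G\times_TT_i$ is covered by objects of $\cG$. Hence $f_*$ preserves such covers. The unit $\eta$ is invertible on representables, so $\eta_F$ is a cover for every truncated sheaf $F$.

We show by induction on $n\geq-2$ that $\eta_F$ is invertible if $F$ has an $n$-truncated map to a representable $G$. Let $G'\to F\times_GF$ be a map from a representable. The pullback to $G'$ of the diagonal of $\eta_F$ is the unit of $G'\times_{F\times_GF}F$, and this object is $(n-1)$-truncated over $G'$. Thus $\eta_F$ is a monomorphism as well as a cover.

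Finally, let $g$ be a map of truncated objects with $f_*g$ invertible. Then $g$ and its iterated diagonals are covers, so $g$ is invertible. By the triangle identity, the counit is invertible on truncated objects.
\end{proof}

From now on we fix a $2$-localic $\infty$-topos $\cB$~\cite[\S~6.4.5]{htt}. It is determined by the $2$-topos $\cB_{\leq1}$, and $\cB\simeq\Sh(\cB_0)$ for every basis $\cB_0\subset\cB_{\leq1}$. A \emph{complete $\cB$-topos} is a Postnikov complete $\infty$-topos $\cX$ with an algebraic morphism $r^*\colon\cB\to\cX$. It \emph{has base $\cB$} if $r^*$ is an equivalence on $1$-truncated objects. For $A\in\cB_{\leq1}$ we usually write $A$ for $r^*A$.

\begin{definition}
An object of an $\infty$-topos $\cX$ is \emph{rational} if it is truncated and its homotopy sheaves $\pi_n$ are uniquely divisible for $n\geq2$. We write $\cX^{\rat}$ for the full subcategory of rational objects. A Postnikov complete $\infty$-topos is \emph{rational} if every truncated object is covered by rational objects.
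\end{definition}

By the long exact sequence of homotopy sheaves, $\cX^{\rat}$ is closed under finite limits. The truncations of a set of generators of $\cX$ cover all truncated objects. Therefore a rational $\infty$-topos has a basis $\cG\subset\cX^{\rat}$ that is closed under $\tau_{\leq1}$.

\subsection{Complete tensor categories}
A \emph{complete tensor category} is a $\Q$-linear stable presentably symmetric monoidal $\infty$-category $\cA$ with an accessible t-structure that is left and right complete, such that $\cA_{\geq0}$ contains the unit $\one$ and is closed under tensor products. A \emph{tensor functor} is a symmetric monoidal, colimit-preserving and right t-exact functor. We write $\Co(\cA)$ for the $\infty$-category of commutative coalgebras in $\cA_{\geq0}$. Its colimits are computed in $\cA$, and its finite products are tensor products.

A tower of connective objects is \emph{convergent} if the connectivity of its layers, that is, of the fibres of its transition maps, tends to infinity. By left completeness, each truncation of its limit is the eventual value of the truncations of its terms. In particular, limits of convergent towers are preserved by every exact and right t-exact functor between complete tensor categories.

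For an $\infty$-topos $\cX$, let $\Der(\cX)=\cX\otimes\Der(\Q)$ be the $\infty$-category of sheaves of $\Q$-module spectra~\cite[\S\S~1.3.2, 2.1.1]{sag}. The chains functor $\Ch\colon\cX\to\Der(\cX)$ is symmetric monoidal and left adjoint to $\Omega^\infty$. Algebraic morphisms induce t-exact tensor functors that commute with $\Ch$ and $\Omega^\infty$. The t-structure is right complete, and the objects in degrees $[0,n]$ are the $\Q$-module objects of $\cX_{\leq n}$. Hence $\Der(\cX^\wedge)$ is the left completion of $\Der(\cX)$, and it is a complete tensor category.

A tensor functor into a complete tensor category $\cA$ is the same as a compatible family of symmetric monoidal colimit-preserving functors between the truncations of the connective parts. Together with the universal property of $\cX\otimes\Der(\Q)$, this shows that composition with $\Ch$ gives an equivalence
\begin{equation}\label{eq:universal}
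\{\text{tensor functors }\Der(\cX^\wedge)\to\cA\}\simeq\{\text{functors }\cX\to\Co(\cA)\text{ preserving colimits and finite products}\}.
\end{equation}

\subsection{Tensor $\cB$-categories}
By~\cite[Proposition~3.5.1]{martini}, a $\cB$-category is a sheaf of $\infty$-categories on $\cB$. Since $\cB$ is $2$-localic, such a sheaf is determined by its restriction to $\cB_{\leq1}$, or to any basis $\cB_0\subset\cB_{\leq1}$.

\begin{definition}
A \emph{complete tensor $\cB$-category} is a sheaf $\sA$ on $\cB_{\leq1}$ of complete tensor categories and t-exact tensor functors with the following property. For each $s\colon A'\to A$, the functor $s^*$ has a left adjoint $s_!$. These left adjoints satisfy base change and the projection formula $s_!(E\otimes s^*F)\simeq s_!E\otimes F$. A \emph{morphism} is a natural transformation by tensor functors that commutes with the functors $s_!$.
\end{definition}

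In the language of~\cite{mw}, the conditions on $s_!$ say that $\sA$ is a presentable $\cB$-category with a bilinear tensor product. The functors $s_!$ are right t-exact and oplax monoidal, so they also give left adjoints on coalgebras.

For a complete $\cB$-topos $\cX$, the formula $\sD_{\cX}(A)=\Der(\cX_{/A})$ defines a complete tensor $\cB$-category. We put $\sD=\sD_{\cB^\wedge}$.

\begin{definition}\label{def:tannakian}
A complete tensor $\cB$-category $\sA$ is \emph{Tannakian} if there is a t-exact morphism $u\colon\sD\to\sA$ that induces, for every $A\in\cB_{\leq1}$, an equivalence on the objects concentrated in degrees $0$ and $1$.
\end{definition}

The morphism $u$ is unique by Corollary~\ref{cor:unit} below. If $\cX$ has base $\cB$, then $\cX_{/A}$ and $\cB_{/A}$ have the same $1$-truncated objects, so $\sD_{\cX}$ is Tannakian.

For Tannakian $\sA$ we use $u$ to identify the hearts of $\sD(A)$ and $\sA(A)$. If $M$ and $N$ lie in the heart, then $\map(M,N[2])$ is the groupoid of extensions $N[1]\to E\to M$, and $E$ lies in degrees $0$ and $1$. So this space is the same in $\sD(A)$ and in $\sA(A)$. In particular, a map $\one\to N[2]$ in $\sA(A)$ is the same as a gerbe over $A$ banded by $N$~\cite[\S~7.2.2]{htt}.

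\section{Coalgebras and rational objects}\label{sec:coalgebras}
In \S~\ref{sec:fibres} we construct principal fibrations of coalgebras. In \S~\ref{sec:rationalObjects} we compare them with principal fibrations in an $\infty$-topos.

\subsection{The fibre of a cohomology class}\label{sec:fibres}
Let $\cA$ be a complete tensor category, let $D\in\Co(\cA)$, and let $v\colon D\to V$ be a map in $\cA$ to a $2$-connective object.

\begin{proposition}\label{prop:fibre}
The functor that sends $E\in\Co(\cA)$ to the space of coalgebra maps $f\colon E\to D$ with a nullhomotopy of $vf$ is represented by a coalgebra $D_v$. Its underlying object is the limit of a convergent tower
\[
\cdots\to D_v^{(2)}\to D_v^{(1)}\to D_v^{(0)}=D,
\]
natural in $(D,V,v)$, whose $k$th layer is $D\otimes\Sym^k(V[-1])$. The term $D_v^{(1)}$ is the fibre of $(\id\otimes v)\Delta\colon D\to D\otimes V$. Tensor functors preserve $D_v$ and its tower.
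\end{proposition}
\begin{proof}
In a larger universe, $\Ind(\cA^{\op})$ is a $\Q$-linear stable presentably symmetric monoidal $\infty$-category. There $D$ is a commutative algebra $R$, and $v$ is a map $V\to R$. The algebra $R\otimes_{\Sym(V)}\one$ is the universal $R$-algebra in which $v$ is null. Forming this pushout in filtered objects, with $R$ in filtration $0$ and $V$ in filtration $1$, gives it a natural exhaustive filtration. The graded pieces are $R\otimes\Sym^k(\Sigma V)$, and the first stage is the cofibre of $R\otimes V\to R$.

Rationally, symmetric powers are retracts of tensor powers, so all stages lie in $\cA^{\op}$. Passing to opposites, we get a coalgebra in $\Pro(\cA)$ with the required universal property. Its underlying pro-object is a tower of the stated form. The $k$th layer is $k$-connective, so the tower is convergent.

The pro-objects given by convergent towers contain $\cA_{\geq0}$ and are closed under tensor products. On them, $\lim$ is right adjoint to the inclusion of $\cA_{\geq0}$, and it is symmetric monoidal, as one sees on each truncation. Hence $\lim$ also induces a right adjoint on coalgebras, and we take $D_v$ to be the limit. Tensor functors preserve each step of this construction.
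\end{proof}

\begin{lemma}\label{lem:colimits}
\leavevmode
\begin{enumerate}
\item For fixed $V$, the functor $(D,v)\mapsto D_v$ preserves colimits of coalgebras with a map to $V$.
\item The \v Cech nerve of $D_v\to D$ in $\Co(\cA)$ has $n$th term $D_{(v,\dots,v)}$, where $(v,\dots,v)\colon D\to V^{n+1}$. Its colimit is $D$.
\item Let $\sA$ be a complete tensor $\cB$-category and $s\colon A'\to A$ a map. Let $D'\in\Co(\sA(A'))$, let $V\in\sA(A)$ be $2$-connective, and let $v'\colon D'\to s^*V$ have adjoint $v$. Then $s_!(D'_{v'})\to(s_!D')_v$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibre of $D_v\to D_v^{(k)}$ is always $(k+1)$-connective, and colimits and $s_!$ preserve connectivity. By left completeness we may therefore check each claim on layers. Then (1) is clear, and (3) is the projection formula. In (2), the \v Cech nerve is identified by its universal property. For $k\geq1$ the colimit of the $k$th layers is
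\[
D\otimes\Sym^k\bigl(\colim_{[n]\in\Delta^{\op}}V[-1]^{n+1}\bigr).
\]
This vanishes, because the \v Cech nerve of $V[-1]\to0$ has colimit $0$.
\end{proof}

We call $D$ \emph{simply connected} if the fibre $\overline D$ of the counit $\epsilon\colon D\to\one$ is $2$-connective. In this case $v$ induces a map $\varphi_v\colon\pi_2\overline D\to\pi_2V$.

\begin{lemma}\label{lem:simplyConnected}
Let $D$ be simply connected.
\begin{enumerate}
\item The coalgebra $D_v$ is simply connected if and only if $\varphi_v$ is an epimorphism.
\item For $N$ in the heart, $\epsilon^*\colon\map(\one,N[2])\to\map(D,N[2])$ is the inclusion of the components of those $w$ with $\varphi_w=0$. Moreover $\Ext^i(\one,N)\cong\Ext^i(D,N)$ for $i\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both maps $D_v\to D_v^{(1)}\to\fib(v)$ have $2$-connective fibres; the second is induced by $\epsilon\otimes\id\colon D\otimes V\to V$. The fibre of $\fib(v)\to\one$ is $\fib(\overline D\to V)$, which is $1$-connective with $\pi_1=\coker\varphi_v$. This proves (1). For (2), use the fibre sequence $\overline D\to D\to\one$ and the fact that $\map(\overline D,N[2])$ is the set $\Hom(\pi_2\overline D,N)$.
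\end{proof}

\begin{definition}
A coalgebra is \emph{admissible} if it is obtained from $\one$ by finitely many steps $D\mapsto D_v$ in which $V$ is bounded and $2$-connective and $\varphi_v$ is an epimorphism.
\end{definition}

Thus all stages of the tower defining an admissible coalgebra are simply connected. Admissible coalgebras are closed under tensor products, since $D'\otimes D_v\simeq(D'\otimes D)_{\epsilon\otimes v}$. They are preserved by tensor functors that preserve bounded objects.

Let $\sA$ be a complete tensor $\cB$-category. The projection $p\colon\int\Co(\sA)\to\cB_{\leq1}$ is a cartesian and cocartesian fibration. Its objects are pairs $(A,D)$ with $D\in\Co(\sA(A))$, and it has the fully faithful right adjoint $A\mapsto(A,\one)$. The colimit of a diagram $(A_i,D_i)$ is $(A,\colim_is_{i!}D_i)$, where $(s_i\colon A_i\to A)$ is the colimit cone in $\cB_{\leq1}$. We write $\Adm(\sA)\subset\int\Co(\sA)$ for the full subcategory of pairs with $D$ admissible.

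\subsection{Rational objects}\label{sec:rationalObjects}
Let $T$ be an object of an $\infty$-topos $\cX$, and let $V\in\Der(\cX)$ be $2$-connective. We identify maps $v\colon\Ch(T)\to V$ with maps $T\to\Omega^\infty V$, and we write $T_v$ for the pullback of the zero section.

\begin{proposition}\label{prop:EM}
If $\cX$ is Postnikov complete, the canonical map of coalgebras $\Ch(T_v)\to\Ch(T)_v$ is an equivalence.
\end{proposition}
\begin{proof}
Both sides preserve colimits in $T\in\cX_{/\Omega^\infty V}$, by Lemma~\ref{lem:colimits}(1). Since $\Omega^\infty V$ is connected, $T$ is the colimit of the \v Cech nerve of $T_v\to T$, and $v$ is null on each of its terms. So we may assume $v=0$. The map is then the tensor product of $\Ch(T)$ with the map for $T=1$. Put $W=V[-1]$, and write this last map as $\theta_W\colon\Ch(\Omega^\infty W)\to S(W)$.

Present $\cX$ as a left exact localisation of a presheaf $\infty$-topos. Then $W$ is the image of a $1$-connective presheaf, namely the $1$-connective cover of its underlying presheaf. The map $\theta$ is compatible with the localisation functor and with the evaluation functors. Hence we may assume $\cX=\cS$.

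Both sides of $\theta_W$ preserve filtered colimits in $W$ and take finite sums to tensor products. So we may assume $W=\Q[n]$ with $n\geq1$. The dual of $\theta_W$ is then the map from the free commutative algebra on a class of cohomological degree $n$ to the cochains of $K(\Q,n)$ that picks out the fundamental class. It is an equivalence by the computation of Cartan and Serre.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $T$ be a simply connected rational object of an $\infty$-topos, and let $v\colon T\to\Omega^\infty V$ with $V$ bounded and $2$-connective. Then $T_v$ is connected and rational. If $T_v$ is not simply connected, then $\pi_2V$ has a nonzero quotient $N$ for which the induced class in $H^2(T;N)$ is pulled back from $H^2(1;N)$.
\end{lemma}
\begin{proof}
Since $T$ is simply connected, its homotopy sheaves are pulled back from the final object. The long exact sequence gives the first claim, and it identifies $\pi_1(T_v)$ with the pullback of $N=\coker(\pi_2T\to\pi_2V)$. Now use the exact sequence of low degree terms $H^2(1;N)\to H^2(T;N)\to\Hom(\pi_2T,N)$.
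\end{proof}

\begin{proposition}\label{prop:quillen}
If $\cX$ is Postnikov complete, then $\Ch$ is an equivalence from the simply connected rational objects of $\cX$ to the admissible coalgebras in $\Der(\cX)$.
\end{proposition}
\begin{proof}
Let $T$ be simply connected and rational. For $n\geq2$, the map $\tau_{\leq n}T\to\tau_{\leq n-1}T$ is an $n$-gerbe whose band is pulled back from a sheaf $M$ of $\Q$-vector spaces. It is therefore the fibre of a map to $\Omega^\infty(M[n+1])$~\cite[\S~7.2.2]{htt}. By Proposition~\ref{prop:EM}, $\Ch(T)$ is admissible. Comparing the universal properties of $T_v$ and $\Ch(T)_v$ along this tower shows that $\map(T',T)\simeq\map(\Ch(T'),\Ch(T))$ for every $T'$.

Conversely, suppose $D\simeq\Ch(T)$ with $T$ simply connected and rational, and let $v\colon D\to V$ be a step of an admissible tower. Then $D_v\simeq\Ch(T_v)$. Let $N$ be a quotient of $\pi_2V$ such that $D\to N[2]$ factors through the counit. Then $N=0$, because $\varphi_v$ is an epimorphism. By Lemma~\ref{lem:criterion}, $T_v$ is simply connected and rational.
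\end{proof}

For a complete $\cB$-topos $\cY$, let $\cE_{\cY}$ be the $\infty$-category of pairs $(A,T\to r^*A)$ with $A\in\cB_{\leq1}$. Proposition~\ref{prop:quillen} identifies $\Adm(\sD_{\cY})$ with the full subcategory of $\cE_{\cY}$ on the pairs in which $T$ is simply connected and rational over $r^*A$. If $\cX$ has base $\cB$, we obtain an equivalence
\begin{equation}\label{eq:rat}
\cX^{\rat}\simeq\Adm(\sD_{\cX}),\qquad T\mapsto(\tau_{\leq1}T,\Ch(T)),
\end{equation}
where $\Ch(T)$ is formed in the slice over $\tau_{\leq1}T$. These identifications are natural in algebraic morphisms under $\cB$.

\section{Tannaka duality}
We prove reconstruction in \S~\ref{sec:reconstruction} and recognition in \S~\ref{sec:recognition}, and we combine them in \S~\ref{sec:classification}.

In both proofs we use the following observation. Let $\cB_0\subset\cB_{\leq1}$ be a basis, and let $p\colon\cG\to\cB_0$ be a functor with a fully faithful right adjoint. The $\infty$-category $\cG^{\downarrow}$ of pairs $(A,G\to A)$, with $A\in\cB_0$ and $G\in\cG$, is the free cocartesian fibration on $p$~\cite[Theorem~4.5]{ghn}. That is, functors $\cG\to\int\Co(\sA)$ over $\cB_{\leq1}$ are the same as functors $\cG^{\downarrow}\to\int\Co(\sA)$ over $\cB_{\leq1}$ that preserve cocartesian edges.

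\subsection{Reconstruction}\label{sec:reconstruction}
\begin{theorem}\label{thm:reconstruction}
Let $\cX$ be a rational $\infty$-topos with base $\cB$, and let $\cY$ be a complete $\cB$-topos. Then $\map_{\cB/}(\cX,\cY)\to\map(\sD_{\cX},\sD_{\cY})$ is an equivalence.
\end{theorem}

Fix a basis $\cG\subset\cX^{\rat}$ that is closed under $p=\tau_{\leq1}$, and put $\cB_0=p(\cG)$. By~\eqref{eq:rat} we regard $\cG$ as a subcategory of $\int\Co(\sD_{\cX})$. We first show that morphisms out of $\sD_{\cX}$ are determined on $\cG$.

\begin{lemma}\label{lem:mono}
For every complete tensor $\cB$-category $\sA$, the restriction map
\[
\map(\sD_{\cX},\sA)\to\Fun_{/\cB_{\leq1}}\bigl(\cG,\textstyle\int\Co(\sA)\bigr)^{\simeq}
\]
is a monomorphism.
\end{lemma}
\begin{proof}
A map of sheaves is determined by its restriction to $\cB_0$. For $A\in\cB_0$, Lemma~\ref{lem:comparison} shows that $\cX_{/A}$ is the Postnikov completion of $\Sh(\cG_{/A})$. By~\eqref{eq:universal}, the space of tensor functors $\sD_{\cX}(A)\to\cA$ embeds into the space of functors $\cG_{/A}\to\Co(\cA)$, naturally in $A$ and $\cA$.

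Hence $\map(\sD_{\cX},\sA)$ embeds into the space of natural transformations $\cG_{/-}\to\Co(\sA(-))$. That space embeds into the space of functors $\cG^{\downarrow}\to\int\Co(\sA)$ over $\cB_{\leq1}$. Morphisms commute with $s_!$, so the resulting functors preserve cocartesian edges. They are thus determined by their restriction to $\cG$.
\end{proof}

\begin{corollary}\label{cor:unit}
The space of morphisms $\sD\to\sA$ is empty or contractible.
\end{corollary}
\begin{proof}
Apply the lemma to $\cX=\cB^\wedge$ and $\cG=\cB_0$. Every morphism restricts to the final section $A\mapsto(A,\one)$.
\end{proof}

Now let $\omega\colon\sD_{\cX}\to\sD_{\cY}$ be a morphism. By Corollary~\ref{cor:unit} it is compatible with the t-exact morphisms from $\sD$. So it preserves hearts, bounded objects and admissible coalgebras. We obtain a functor
\[
F\colon\cX^{\rat}\simeq\Adm(\sD_{\cX})\to\Adm(\sD_{\cY})\subset\cE_{\cY}\to\cY .
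\]
For $T\in\cX^{\rat}$ with $\tau_{\leq1}T=A$, the object $FT$ comes with a simply connected map to $r^*A$.

\begin{proposition}\label{prop:lex}
The functor $F$ is left exact and preserves covers.
\end{proposition}
\begin{proof}
Covers are detected on $1$-truncations, so $F$ preserves them. Clearly $F$ preserves the final object. It preserves the following three kinds of pullback squares.
\begin{enumerate}
\item[(a)] The base change of a simply connected rational object over $A$ along a map $s\colon A'\to A$ in $\cB_{\leq1}$. Indeed, $\omega$ commutes with $s^*$.
\item[(b)] The square defining $T_v$, where $T$ and $T_v$ are both simply connected and rational over $A$, and $V\in\sD_{\cX}(A)$ is bounded and $2$-connective. This follows from Propositions~\ref{prop:fibre} and~\ref{prop:EM}.
\item[(c)] The image in $\cX$ of a pullback square in $(\cB^\wedge)^{\rat}$. Indeed, the composite of $F$ with $r_{\cX}^*$ is $r_{\cY}^*$.
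\end{enumerate}
Call a map in $\cX^{\rat}$ \emph{good} if $F$ preserves all of its pullbacks. Good maps are closed under composition and pullback. By (a) and (c), maps between $1$-truncated objects are good.

We claim that the zero section $A\to\Omega^\infty V$ is good for every bounded $2$-connective $V\in\sD_{\cX}(A)$. Consider a map $v\colon T\to\Omega^\infty V$ in $\cX^{\rat}$. By (a) we may assume $A=\tau_{\leq1}T$. Put $N=\coker\varphi_v$ and $V'=\fib(V\to N[2])$, which is $2$-connective. By Lemma~\ref{lem:simplyConnected}(2), the composite $T\to\Omega^\infty(N[2])$ factors through a section $k$ over $A$. Let $s\colon A'\to A$ be the gerbe classified by $k$. We have two decompositions of the same pullback rectangle:
\[
\begin{tikzcd}[column sep=small]
s^*T\arrow[r]\arrow[d]&A'\arrow[r]\arrow[d]&A\arrow[d,"0"]\\
T\arrow[r]&A\arrow[r,"k"]&\Omega^\infty(N[2])
\end{tikzcd}
\qquad\qquad
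\begin{tikzcd}[column sep=small]
s^*T\arrow[r,"v'"]\arrow[d]&\Omega^\infty V'\arrow[r]\arrow[d]&A\arrow[d,"0"]\\
T\arrow[r,"v"]&\Omega^\infty V\arrow[r]&\Omega^\infty(N[2]).
\end{tikzcd}
\]
The squares of the first diagram are of types (a) and (c). The right square of the second diagram is of type (b). Hence $F$ also preserves the left square of the second diagram.

It remains to pull back the zero section of $\Omega^\infty V'$ along $v'$. Since $\pi_2V'$ is the image of $\varphi_v$, the map $\varphi_{v'}$, formed over $A'$, is an epimorphism. So after base change to $A'$ this pullback is of type (b). This proves the claim.

Let $T$ be any rational object. By its Postnikov tower, $T\to1$ is a composite of a map of $1$-truncated objects and of maps $T'_v\to T'$ with $V$ bounded and $3$-connective. These maps are good. So are their diagonals, because the diagonal of $T'_v\to T'$ is a pullback of the zero section of $\Omega^\infty(V[-1])$. The diagonal of a composite is a composite of pullbacks of diagonals, so both $T\to1$ and $T\to T\times T$ are good. Finally, any map $T'\to T$ factors as $T'\to T'\times T\to T$. The first factor is a pullback of $T\to T\times T$ and the second is a pullback of $T'\to1$. Thus every map is good.
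\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
By Lemma~\ref{lem:comparison}, an algebraic morphism $\cX\to\cY$ under $\cB$ is the same as a left exact, cover-preserving functor $F\colon\cG\to\cY$ with an equivalence $F|_{\cB_0}\simeq r^*$. A functor $\cG\to\cE_{\cY}$ over $\cB_{\leq1}$ is the same as a functor $F\colon\cG\to\cY$ with a transformation $F\to r^*p$. Since $p$ is left adjoint to the inclusion of $\cB_0$, such a transformation amounts to a transformation $F|_{\cB_0}\to r^*$. Consequently the composite
\[
\map_{\cB/}(\cX,\cY)\to\map(\sD_{\cX},\sD_{\cY})\to\Fun_{/\cB_{\leq1}}(\cG,\Adm(\sD_{\cY}))^{\simeq}
\]
is a monomorphism. Its image consists of the functors for which $F$ is left exact and preserves covers and $F|_{\cB_0}\to r^*$ is invertible. The second map is a monomorphism by Lemma~\ref{lem:mono}. By Proposition~\ref{prop:lex} its image is contained in that of the composite. Hence the first map is an equivalence.
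\end{proof}

\subsection{Recognition}\label{sec:recognition}
\begin{theorem}\label{thm:recognition}
Every Tannakian $\cB$-category $\sA$ is equivalent to $\sD_{\cX}$ for some rational $\infty$-topos $\cX$ with base $\cB$.
\end{theorem}

In view of~\eqref{eq:rat}, we will construct $\cX$ from sheaves on admissible coalgebras. We begin by showing that cohomology classes can be killed inside $\Adm(\sA)$.

Let $c=(A,D)\in\Adm(\sA)$ and $v\colon D\to V$, with $V$ bounded and $2$-connective. Let $P_v$ be the presheaf on $\Adm(\sA)$ whose value at $(A_1,D_1)$ is the space of maps $(t,f)\colon(A_1,D_1)\to(A,D)$ together with a nullhomotopy of $t^*v\circ f\colon D_1\to t^*V$.

\begin{lemma}\label{lem:representable}
The presheaf $P_v$ is represented by an object $(A',D')\in\Adm(\sA)$. The map $s\colon A'\to A$ is a gerbe banded by $\coker\varphi_v$, naturally in $(V,v)$. The canonical map $s_!D'\to D_v$ is an equivalence.
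\end{lemma}
\begin{proof}
Put $N=\coker\varphi_v$ and $V'=\fib(V\to N[2])$. By Lemma~\ref{lem:simplyConnected}(2), the composite $D\to N[2]$ is $k\epsilon$ for a unique $k\colon\one\to N[2]$. Since $\sA$ is Tannakian, $k$ classifies a gerbe $s\colon A'\to A$. This construction is natural in $(V,v)$.

For a map $(t,f)\colon(A_1,D_1)\to(A,D)$, Lemma~\ref{lem:simplyConnected}(2) shows that nullhomotopies of $D_1\to t^*N[2]$ are the same as nullhomotopies of $t^*k$. These are the lifts of $t$ to $A'$. Thus $(A',s^*D)$ represents $P_{k\epsilon}$. On it, $v$ has a tautological lift $v'\colon s^*D\to s^*V'$. A nullhomotopy of $v$ consists of a nullhomotopy of $k\epsilon$ and a nullhomotopy of the resulting lift to $V'$. Hence $P_v$ is represented by $(A',D')$ with $D'=(s^*D)_{v'}$. This coalgebra is admissible because $\varphi_{v'}$ is an epimorphism.

Applying $u$ to Proposition~\ref{prop:EM} in $\cB^\wedge_{/A}$ gives $s_!\one\simeq\one_k$. By the projection formula, $s_!s^*D\simeq D\otimes\one_k\simeq D_{k\epsilon}$. Lemma~\ref{lem:colimits}(3) now gives $s_!D'\simeq(D_{k\epsilon})_{v'}$, and this coalgebra has the universal property of $D_v$.
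\end{proof}

The \v Cech nerve of $P_v\to c$ has $n$th term $P_{(v,\dots,v)}$. It is therefore represented by a simplicial object $(A^\bullet,D^\bullet)$ of $\Adm(\sA)$.

\begin{lemma}\label{lem:descent}
The colimit of $(A^\bullet,D^\bullet)$ in $\int\Co(\sA)$ is $c$.
\end{lemma}
\begin{proof}
We first show that $A$ is the colimit of $A^\bullet$ in $\cB_{\leq1}$. It suffices to show that the colimit $|A^\bullet|$, formed in $\cB$, is simply connected over $A$. This is local on $A$, so we may choose a section of $A^0$. Then $A^\bullet$ is a simplicial object of pointed connected objects over $A$. Hence $|A^\bullet|$ is connected, and its fundamental group is the coequaliser of $\pi_1A^1\rightrightarrows\pi_1A^0$. Write $M=\pi_2V$ and let $I\subset M$ be the image of $\varphi_v$. By Lemma~\ref{lem:representable}, these are the two projections $(M\oplus M)/I\rightrightarrows M/I$, where $I$ is embedded diagonally. Their coequaliser is $0$.

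It remains to compute the colimit of the pushforwards of the $D^n$ to $A$. By Lemma~\ref{lem:representable} these form the \v Cech nerve of $D_v\to D$, whose colimit is $D$ by Lemma~\ref{lem:colimits}(2).
\end{proof}

\begin{construction}\label{con:site}
For $c=(A,D)\in\Adm(\sA)$, choose a set $\Sigma_c$ of classes $D\to M[n]$, with $M$ in the heart and $n\geq2$, such that every class of this form is obtained from one in $\Sigma_c$ by a map of coefficients. This is possible because $\map(D,(-)[n])$ is an accessible functor on the heart. Choose a small full subcategory $\cG\subset\Adm(\sA)$ with the following properties.
\begin{enumerate}
\item The image $\cB_0=p(\cG)$ is a basis of $\cB$, and $(A,\one)\in\cG$ for $A\in\cB_0$. The subcategory $\cG$ is closed under fibre products over these objects.
\item With each object, $\cG$ contains all stages of some admissible tower for it.
\item For $f\colon c'\to c$ in $\cG$ and $v\in\Sigma_c$, the subcategory $\cG$ contains the terms of the \v Cech nerve of $P_{f^*v}\to c'$.
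\end{enumerate}
Each requirement adjoins a set of objects for each finite diagram already present, so $\cG$ can be built in countably many steps.

Declare a sieve on $c\in\cG$ to be \emph{covering} if, for every $f\colon c'\to c$ in $\cG$, the object $c'$ is the colimit in $\int\Co(\sA)$ of the pulled back sieve. This is the finest topology for which every object of $\int\Co(\sA)$ represents a sheaf on $\cG$. Put $\cZ=\Sh(\cG)$. We regard $\cG$ as a full subcategory of $\cZ$, and we write $A$ for $(A,\one)$.
\end{construction}

\begin{lemma}\label{lem:covers}
The following sieves on $c=(A,D)\in\cG$ are covering:
\begin{enumerate}
\item[(i)] the preimage under $p$ of a covering sieve on $A$ in $\cB_0$;
\item[(ii)] the image of $P_v\to c$, for $v\in\Sigma_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pullback of a sieve of type (i) is again of type (i). The objects $(A',s^*D)$ form a reflective, hence cofinal, subcategory of such a sieve. Their colimit is $(A,\colim s_!s^*D)$, which is $(A,D)$ because $\sA$ is a sheaf.

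The pullback along $f$ of a sieve of type (ii) is the image of $P_{f^*v}\to c'$. As a presheaf it is the colimit of the \v Cech nerve of this map. The terms of that \v Cech nerve lie in $\cG$, so Lemma~\ref{lem:descent} applies.
\end{proof}

By (i), the left exact inclusion $\cB_0\subset\cG$ induces an algebraic morphism $r^*\colon\cB\to\cZ$. On presheaves, left Kan extension along this inclusion is composition with $p$. For $T\in\cB_{\leq1}$, the presheaf $\map(p(-),T)$ is represented by $(T,\one)$, so it is already a sheaf. Hence
\begin{equation}\label{eq:pullback}
(r^*T)(c)\simeq\map(p(c),T)\qquad\text{for }T\in\cB_{\leq1}.
\end{equation}
In particular, $r^*$ is fully faithful on $\cB_{\leq1}$.

Next we compare $\cZ$ with $\sA$. The inclusion $\cG\subset\int\Co(\sA)$ extends to a functor on $\cG^{\downarrow}$ that preserves cocartesian edges. On the fibre over $A\in\cB_0$ it is
\[
\cG_{/A}\to\Co(\sA(A)),\qquad(s\colon A'\to A,\ D')\mapsto s_!D'.
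\]
By base change, these functors are natural in $A$. By base change and the projection formula, they preserve finite products. By the definition of the topology, they take covering sieves to colimits. They therefore extend to tensor functors
\[
L\colon\Der(\cZ_{/A})\to\sA(A),
\]
naturally in $A\in\cB_0$. The right adjoint $R$ sends $E$ to the sheaf whose value at $(s,D')$ is the mapping spectrum from $D'$ to $s^*E$. Both $Lr^*$ and $u$ send $\Ch(A')$ to $s_!\one$, naturally in $A'\in(\cB_0)_{/A}$. By~\eqref{eq:universal} they agree on $\Der(\cB_{/A})$.

\begin{lemma}\label{lem:cohomology}
For $M$ in the heart of $\sA(A)$, the unit $r^*M\to RLr^*M\simeq RM$ is an equivalence. Hence, if $V\in\sA(A)$ is bounded, so is $RV$, and $\pi_nRV\cong r^*\pi_nV$.
\end{lemma}
\begin{proof}
The sheaf $RM$ lies in degrees $\leq0$, and $\pi_{-n}RM$ is the sheafification of $(s,D')\mapsto\Ext^n(D',s^*M)$. For $n\geq2$, every section is killed by a cover of type (ii), by the choice of the sets $\Sigma_c$. For $n\leq1$, Lemma~\ref{lem:simplyConnected}(2) and the Tannakian condition identify this group with $H^n(A';M)$. Classes of degree $1$ are thus killed by covers of type (i). In degree $0$, the unit is the resulting identification of $\Hom(D',s^*M)$ with $M(A')$, which is $(r^*M)(s,D')$ by~\eqref{eq:pullback}. The first claim follows by right completeness, and the second by d\'evissage.
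\end{proof}

\begin{lemma}\label{lem:base}
Every $c=(A,D)\in\cG$ is a rational object of $\cZ$, and it is simply connected over $A$. The functor $r^*$ is an equivalence on $1$-truncated objects.
\end{lemma}
\begin{proof}
Consider a step $D\mapsto D_v$ of an admissible tower in $\cG$. By its universal property, $(A,D_v)$ is the fibre in $\cZ_{/A}$ of the map $(A,D)\to\Omega^\infty RV$ given by $v$. By Lemma~\ref{lem:cohomology}, $RV$ is bounded and $2$-connective. By induction, every $c\in\cG$ is therefore rational and connected over $p(c)$.

It follows that a $0$-truncated object of $\cZ_{/A}$ inverts all maps $c\to p(c)$. It is then the composite of $p$ with its restriction to $(\cB_0)_{/A}$, and this restriction is a sheaf. So $r^*$ is an equivalence on $0$-truncated objects over $A$, and hence on hearts.

We now prove simple connectedness by induction along the tower. Suppose that $(A,D)$ is simply connected over $A$ and that $(A,D_v)$ is not. By Lemma~\ref{lem:criterion} and the previous paragraph, $\pi_2V$ has a nonzero quotient $N$ such that the induced class in $H^2((A,D);r^*N)$ is pulled back from $A$. By Lemma~\ref{lem:cohomology}, this means that $D\to V\to N[2]$ factors through the counit. This contradicts the surjectivity of $\varphi_v$.

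Thus all maps $c\to p(c)$ are simply connected, and every $1$-truncated sheaf inverts them. As before, such a sheaf lies in the image of $r^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
Put $\cX=\cZ^\wedge$. By Lemma~\ref{lem:base} it has base $\cB$. It is rational, because every object of $\cZ$ is covered by objects of $\cG$.

Let $A\in\cB_0$. The heart of $\Der(\cZ_{/A})$ consists of the objects $r^*M$, and $Lr^*M\simeq M$. By Lemma~\ref{lem:cohomology}, the unit of $L\dashv R$ is invertible on these objects, and hence on all bounded objects. So $L$ restricts to a t-exact equivalence on bounded objects. Being right t-exact, it induces equivalences on all truncations of the connective parts. Since $\sA(A)$ is left and right complete, the induced tensor functor $\sD_{\cX}(A)\to\sA(A)$ is an equivalence. These equivalences are natural in $A\in\cB_0$, so they extend to an equivalence of sheaves $\sD_{\cX}\simeq\sA$.
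\end{proof}

\subsection{The classification}\label{sec:classification}
Theorems~\ref{thm:reconstruction} and~\ref{thm:recognition} give our main result.

\begin{theorem}\label{thm:main}
The functor $\cX\mapsto\sD_{\cX}$ is an equivalence from the $\infty$-category of rational $\infty$-topoi with base $\cB$ and algebraic morphisms under $\cB$ to the $\infty$-category of Tannakian $\cB$-categories.\qed
\end{theorem}

\begin{corollary}\label{cor:rationalisation}
Let $\cY$ be a Postnikov complete $\infty$-topos with base $\cB$. There is a rational $\infty$-topos $\cY_{\Q}$ with base $\cB$ and an algebraic morphism $\cY_{\Q}\to\cY$ under $\cB$ that induces an equivalence $\sD_{\cY_{\Q}}\simeq\sD_{\cY}$. Every morphism to $\cY$ from a rational $\infty$-topos with base $\cB$ factors uniquely through it. Two such $\infty$-topoi $\cY$ and $\cY'$ satisfy $\cY_{\Q}\simeq\cY'_{\Q}$ under $\cB$ if and only if $\sD_{\cY}\simeq\sD_{\cY'}$.
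\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:recognition} to $\sD_{\cY}$ to obtain $\cY_{\Q}$. Theorem~\ref{thm:reconstruction} supplies the morphism, its universal property and the last claim.
\end{proof}

Taking $\cY=\cS$ in Theorem~\ref{thm:reconstruction} identifies points with fibre functors.

\begin{corollary}
Let $\cX$ be a rational $\infty$-topos with base $\cB$, and let $x^*\colon\cB\to\cS$ be a point. The space of points of $\cX$ over $x$ is equivalent to the space of morphisms $\sD_{\cX}\to\Fun(x^*(-),\Der(\Q))$.\qed
\end{corollary}

For $\cB=\cS$, a complete tensor $\cB$-category is just a complete tensor category $\cA$, through the formula $A\mapsto\Fun(A,\cA)$. We obtain a recognition theorem for single tensor categories.

\begin{corollary}
Let $\cA$ be a complete tensor category such that the unit functor $\Der(\Q)\to\cA$ is t-exact and is an equivalence on objects in degrees $0$ and $1$. Then $\cA\simeq\Der(\cX)$ for a unique rational $\infty$-topos $\cX$ with $\cX_{\leq1}\simeq\cS_{\leq1}$.\qed
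\end{corollary}

\begin{example}\label{ex:presheaves}
Let $f\colon\cC\to\cC'$ be an essentially surjective functor of small $\infty$-categories. Suppose that on mapping spaces it induces isomorphisms on $\pi_0$ and $\pi_1$ and rationalisations on $\pi_n$ for $n\geq2$. Then $f^*\colon\PSh(\cC')\to\PSh(\cC)$ is the rationalisation of $\PSh(\cC)$.

Indeed, $f^*$ is an equivalence on $1$-truncated objects, and $\PSh(\cC')$ is rational because the truncations of representables are rational objects. For a $1$-truncated presheaf $A$, the induced functor $\cC_{/A}\to\cC'_{/A}$ satisfies the same hypotheses as $f$. It is therefore an equivalence on the rational chains of all mapping spaces, and so it induces an equivalence on presheaves with values in $\Der(\Q)$. Thus Theorem~\ref{thm:main} contains a rational homotopy theory of $\infty$-categories, in which the mapping spaces may have arbitrary fundamental groups and need not be of finite type.
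\end{example}

\end{document}
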